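# Universal Gate Set for Gottesman-Kitaev-Preskill Logical Qubits Protected Against Motional Noise to Any Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** A logical qubit should stay protected while gates act on it. A universal gate set for finite-energy Gottesman-Kitaev-Preskill (GKP) qubits has been demonstrated with state-dependent forces on a trapped ion, but it is limited by motional dephasing, which the code is meant to correct. Here, we construct the same gate set from the same interaction, and prove that it suppresses motional dephasing, heating and loss to any chosen order $K$, including faults in the middle of a pulse. The gates use one spin in an arbitrary state and need no measurement, reset or auxiliary mode. They preserve the finite-energy envelope up to an error exponentially small in $1/\Delta^2$, where $\Delta$ is the envelope parameter, and their duration is polynomial in $K$ and $1/\Delta$. For noise rates below an inverse polynomial in $1/\Delta$, the exponent of the logical error can be made arbitrarily close to that of undisturbed code words. We also prove that comparable protection against input displacements requires a duration of order at least $1/\Delta^2$. The results are analytic and asymptotic, and assume a spin that does not decohere.

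---

Bosonic codes store a logical qubit in the many levels of one oscillator. The GKP code [1] does so with a grid in phase space, so that sufficiently small displacements can be corrected. Matsos *et al.* [2] realised the universal set $\{R^X_{\rm L}(-\pi/2),R^Z_{\rm L}(-\pi/2),T_{\rm L},\mathrm{CZ}_{\rm L}\}$ on finite-energy GKP qubits with numerically optimised state-dependent forces (SDFs). Their $\mathrm{CZ}_{\rm L}$ pulse has a noiseless average gate fidelity of 0.990 and a measured logical process fidelity of 0.680. Motional dephasing is the main error: the motion stays coherent for about 50 ms, compared with 8.7 s for the spin.

Two requirements make better gates difficult. The first is to preserve the envelope, which the Gaussian and cubic gates of the ideal code distort [3,4]. Singh, Royer and Girvin [5] reduce this error with short analytic composite pulses and piecewise gate teleportation. Brenner, Dias and Koenig [6] prove an error bound linear in the squeezing parameter, using squeezing operations, an auxiliary oscillator and three qubits. Noise enters their bound additively.

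The second requirement is that a fault during a gate remain correctable. Protected gates have been designed for superconducting circuits with tailored potentials or dissipation [7–9], and for other bosonic codes [10,11]. Nguyen and Shaw [12] prove that the error of a cubic $T$ gate vanishes with increasing squeezing after measurement-based noise biasing, in a model without loss or dephasing. To our knowledge, no SDF gate set has been shown to meet both requirements.

Here, we give such a gate set. Each gate is divided into identical rounds, and each round applies a small phase that is constant across every GKP peak and independent of the spin. A motional fault anywhere in a round becomes a combination of stabilisers, small displacements and spin operators, which the decoder ignores.

We consider $m$ modes with quadratures $q_j=(a_j+a_j^\dagger)/\sqrt{2\pi}$ and $p_j=-i(a_j-a_j^\dagger)/\sqrt{2\pi}$. Then $[q_j,p_j]=i/\pi$, and the ideal GKP peaks lie at the integers. The code words are
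$$|\mu_{\rm L}\rangle\propto e^{-\Delta^2a^\dagger a}\sum_{n\equiv\mu\ (\mathrm{mod}\ 2)}|q=n\rangle,\qquad \mu=0,1 .$$
The only control is the SDF of Ref. [2], applied to one mode at a time:
$$H(t)=\frac{\pi}{\tau}\,\sigma_{\phi_{\rm s}(t)}\big[q_j\cos\phi_{\rm m}(t)-p_j\sin\phi_{\rm m}(t)\big].\tag{1}$$
Here $\sigma_\phi=\sigma_x\cos\phi+\sigma_y\sin\phi$, and $\tau=\sqrt{2\pi}/\Omega$ for Rabi rate $\Omega$. Constant phases give the *pulses* $e^{i\pi\ell\sigma_\phi q_j}$ and $e^{i\pi\ell\sigma_\phi p_j}$, of *length* $|\ell|$ and duration $|\ell|\tau$.

Noise acts on all modes at all times, through $\dot\rho=-i[H,\rho]+\mathcal N_t(\rho)$ with
$$\mathcal N_t=\sum_j\Big(\kappa_{1j}\mathcal D[a_j]+\kappa_{2j}\mathcal D[a_j^\dagger]+\kappa_{3j}\mathcal D[a_j^\dagger a_j]-i\big[\omega_ja_j^\dagger a_j+\sigma_{\phi_{\rm s}(t)}(\zeta_jq_j+\zeta_j'p_j),\,\cdot\,\big]\Big),\tag{2}$$
where $\mathcal D$ is the Lindblad dissipator. The terms describe loss, heating, dephasing, trap-frequency drift, and errors in the Rabi rate and motional phase. The coefficients are unknown piecewise-constant functions of time, of magnitude at most $\kappa$.

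Logical information is defined by the anticommuting operators $\bar Z_j=(-1)^{\lfloor q_j\rceil}$ and $\bar X_j=(-1)^{\lfloor p_j\rceil}$, where $\lfloor\cdot\rceil$ rounds to the nearest integer. These are the Pauli measurement operators of the stabiliser subsystem decomposition [13], used in truncated form in Ref. [2]. We write $\mathcal F$ for the process fidelity of encoding, running the noisy circuit and decoding in this way.

**Theorem 1.** *Fix $0<\alpha<\pi/4$. There is a constant $C$, depending only on $\alpha$, such that the following holds for all $0<\Delta\le1$ and all integers $1\le K\le\Delta^{-2}$. Each of $R^X_{\rm L}(-\pi/2)$, $R^Z_{\rm L}(-\pi/2)$, $T_{\rm L}$ and $\mathrm{CZ}_{\rm L}$ has a pulse sequence of duration at most $C\tau K^5\Delta^{-8}$ (at most $C\tau K^3\Delta^{-6}$ for $\mathrm{CZ}_{\rm L}$) with these properties, for every initial spin state.*

*(a) Without noise, it maps every code state to the target code state and restores the spin, with infidelity at most $Ce^{-\alpha/\Delta^2}$.*

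*(b) Under the noise (2), every circuit of $S\ge1$ such gates on $m$ modes, run without intermediate error correction, satisfies*
$$1-\mathcal F\le CS^2\Big[m\,e^{-\alpha/\Delta^2}+\big(CmS\,\kappa\tau K^8\Delta^{-24}\big)^{K+1}\Big].\tag{3}$$

Proofs are in the Supplementary Information (SI). Part (a) replaces the linear error bound of Ref. [6] by an exponentially small one, using fewer ancillas but a longer sequence.

Part (b) removes the first $K$ orders of the noise. For a fixed circuit and fixed $K$, the choice $\Delta^{-2}=(K+1)\ln(1/\kappa\tau)/\alpha$ gives an infidelity $O((\kappa\tau)^{K+1})$ up to logarithmic factors, at a gate duration $O(\tau\ln^4(1/\kappa\tau))$. Taking instead $K=\lfloor\Delta^{-2}\rfloor$ gives $1-\mathcal F=O(e^{-\alpha/\Delta^2})$ whenever $\kappa\tau\le c\Delta^{40}$, for some $c>0$. Matching $\Delta$ to the noise then yields
$$1-\mathcal F=O\big(\exp[-c'(\kappa\tau)^{-1/20}]\big),\tag{4}$$
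which decays faster than every power of the noise rate. For comparison, decoding the code words with no gate and no noise already gives an error $e^{-(\pi/4+o(1))/\Delta^2}$.

To see what the construction must avoid, consider the usual gate $e^{-i\pi q\sigma_x/2}e^{i\theta\sigma_z}e^{i\pi q\sigma_x/2}$, with the spin initially in a $\sigma_z$ eigenstate. If an ideal code word is shifted by $e$, the logical rotation is reversed with probability $\sin^2(\pi e/2)$. A correctable shift has become a logical error. We prevent this in three steps.

In the first step, we choose the path from the identity to the gate. Write $q_j=n_j+u_j$, with peak index $n_j=\lfloor q_j\rceil$ and offset $u_j\in[-\frac12,\frac12)$. Up to global phases, the gates $R^Z_{\rm L}(-\pi/2)$, $T_{\rm L}$ and $\mathrm{CZ}_{\rm L}$ are $e^{i\Theta}$ with, respectively,
$$\Theta=-\frac\pi2n_1^2,\qquad\Theta=\frac\pi4n_1^4,\qquad\Theta=\pi n_1n_2.\tag{5}$$
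These polynomials are known as functions of $q$ [1,8,9,12]. We evaluate them on the peak index and apply $e^{i\Theta/N}$ in each of $N$ rounds. Every intermediate gate is then flat on each peak, so it commutes with small shifts.

In the second step, we make each round independent of the spin, since a motional fault can flip the spin. For a small $h$, let $A=\exp[i\sigma_xu_1\Theta/(hN)]$. Away from the cell boundaries,
$$e^{i\pi h\sigma_xp_1}\,A\,e^{-i\pi h\sigma_xp_1}A^{-1}=e^{i\Theta/N}.\tag{6}$$
This is a geometric-phase loop of the kind used in ion gates [14]. Its width $h$ fits inside one GKP cell, and its area is set by the peak index.

In the third step, we synthesise $A$ by quantum signal processing [15–17] from pulses of nearly integer length. For small $b$ and $\beta=1/(1-b)$,
$$e^{i\pi\beta\sigma_\phi q}=(-1)^n\,e^{i\pi\beta\sigma_\phi(u+bn)}.\tag{7}$$
Such a pulse rotates the spin by a linear combination of the offset and the peak index, yet it separates the two spin branches by almost exactly a stabiliser. A motional fault commutes through the running pulse up to a spin operator. Only the completed pulses therefore affect how the fault spreads, and these produce only near-stabilisers.

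Protection has an unavoidable cost in time.

**Theorem 2.** *Let $U$ be a logical gate that is not a Pauli operator up to a phase. There are constants $c,C,\Delta_0>0$, depending only on $U$, such that the following holds for $\Delta\le\Delta_0$ and $0<e_0\le\frac12$. Consider any noiseless evolution under (1) of duration $t_{\rm g}$, with free operations on the spin and on additional ancilla qubits. Suppose it implements $U$ with $1-\mathcal F\le\varepsilon$ whenever the input is first shifted by at most $e_0$ in any one quadrature. Then*
$$\frac{t_{\rm g}}{\tau}\ge c\,\frac{\ln(1/\varepsilon)}{\ln(5/e_0)}-C.\tag{8}$$

A pulse of bounded duration, however well optimised, thus has a worst-case error at least a fixed power of the shift size. Our gates tolerate $e_0=\frac14$ with $\varepsilon$ exponentially small in $\Delta^{-2}$. By (8), any gate that does so has a duration of order at least $\tau\Delta^{-2}$.

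Several limitations remain. The constants and powers in (3) are large, and we claim no advantage at the roughly 8 dB of squeezing used in Ref. [2]. Spin decoherence and errors in the spin phase are not suppressed. We assume the Lamb-Dicke Hamiltonian (1), instantaneous phase changes and ideal decoding, and we do not treat state preparation.

In summary, a single phase-modulated force suffices for a universal gate set that preserves the finite-energy code space and suppresses motional noise to any order. It remains open to close the gap between the upper and lower bounds on the duration. Another question is whether flag-protected conditional displacements [18] can extend the protection to spin errors.

## Supplementary Information

### A. GKP States And Logical Fidelity

Put $L=\Delta^{-2}$. Fix $\delta\in[\frac38,\frac12)$ with $\pi\delta^2>\alpha$, and set
$$\gamma=\frac{1/2-\delta}{5},\qquad J=4(K+1),\qquad \xi=\frac{\gamma}{J},\qquad h=\frac\xi4 .$$
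In Sections A–C, constants depend only on these fixed choices unless stated otherwise. We may assume that $L$ is large, since Theorem 1 is otherwise trivial for large $C$.

Give each mode a reference qubit, and mark operators on the reference with a prime. Let $\Phi^+$ be $m$ copies of $(|00\rangle+|11\rangle)/\sqrt2$. Let $\mathcal J$ be the encoding map, normalised so that $\Psi_\Delta=(\mathcal J\otimes1)\Phi^+$ is a unit vector. An arbitrary pure spin state is understood as a further tensor factor; mixed states follow by linearity.

Define the commuting projectors
$$\Pi_Z=\prod_j\frac{1+\bar Z_jZ_j'}2,\qquad\Pi_X=\prod_j\frac{1+\bar X_jX_j'}2 .$$
Since $(U\otimes1)\Phi^+=(1\otimes U^{\mathsf T})\Phi^+$, an output $\rho$ has process fidelity
$$\mathcal F=\operatorname{Tr}(\Pi_U\rho),\qquad\Pi_U=U'^{\mathsf T}\,\Pi_Z\Pi_X\,(U'^{\mathsf T})^\dagger.\tag{SI1}$$

Let $\mathcal Q(\delta_0,r)$ be the subspace of states whose $q$-wavefunction is supported where, for every $j$, $|q_j|\le r$ and $q_j$ is within $\delta_0$ of an integer $n$ with $(-1)^n=Z_j'$. Define $\mathcal P(\delta_0,r)$ in the same way with $p_j$ and $X_j'$. For $\delta_0<\frac12$, these subspaces lie in the ranges of $\Pi_Z$ and $\Pi_X$, respectively.

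**Lemma 1.** *For fixed $\delta_0\in(0,\frac12)$, the state $\Psi_\Delta$ is within $O(\sqrt{mL}\,e^{-\pi\delta_0^2L/2})$ of each of $\mathcal Q(\delta_0,L+1)$ and $\mathcal P(\delta_0,L+1)$.*

*Proof.* By a union bound, it suffices to treat one mode. Put $t_0=\tanh\Delta^2$. Mehler's formula gives
$$\Psi_\Delta(q)\propto\sum_{n\in\mathbb Z}e^{-\pi t_0n^2/2}\,\psi_0(q-n\operatorname{sech}\Delta^2)\,|n\bmod2\rangle,\tag{SI2}$$
where $\psi_0(q)\propto e^{-\pi q^2/2t_0}$ has unit norm. All terms are non-negative, so the sum has norm at least 1. The weights sum to $O(\sqrt L)$, and those with $|n|>L$ sum to $O(e^{-\pi L/2})$.

For $|n|\le L$, the peak is centred within $1/(2L)$ of $n$. Its part outside $[n-\delta_0,n+\delta_0]$ has norm at most $e^{-\pi(\delta_0-1/2L)^2/2t_0}=O(e^{-\pi\delta_0^2L/2})$. The triangle inequality gives the claim for $\mathcal Q$.

The Fourier transform commutes with the envelope and acts as the Hadamard gate on the ideal code. Hence $\Psi_\Delta$ is invariant under a Fourier transform combined with a Hadamard gate on the reference. This gives the claim for $\mathcal P$. ∎

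Keeping only the $n=0$ term of (SI2) on $\frac12<q<1$ gives $\|(1-\Pi_Z)\Psi_\Delta\|^2\ge e^{-\pi L/4}/\mathrm{poly}(L)$. With Lemma 1, this yields the decoding error of undisturbed code words quoted in the main text.

Call a unit vector *$\eta$-encoded* if it is within $\eta$ of each of $\mathcal Q(\delta,2L)$ and $\mathcal P(\delta,2L)$. Lemma 1 shows that $\Psi_\Delta$ is $\eta$-encoded with
$$\eta^2=O(me^{-\alpha L}).\tag{SI3}$$
With $\delta_0=\frac18$, it also shows that $\Psi_\Delta$ shifted by at most $\frac14$ is $\eta$-encoded with $\eta^2=O(mLe^{-\pi L/64})$.

### B. Pulse Construction

#### 1. Composite pulses

We use the following result [16]. Let $M$ be even. Let $P$ be a real even polynomial of degree at most $M$, and $Q$ a real odd polynomial of degree at most $M-1$, with $P^2+(1-x^2)Q^2\le1$ on $[-1,1]$. Then there are phases $\vartheta_k$ such that
$$Y(y)=e^{i\vartheta_0\sigma_z}\prod_{k=1}^M e^{iy\sigma_x}e^{i\vartheta_k\sigma_z}$$
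has $\operatorname{Re}Y_{00}=P(\cos y)$ and $\operatorname{Im}Y_{01}=\sin y\,Q(\cos y)$.

**Lemma 2.** *Fix a real odd polynomial $F$ and $0<y_0<\pi/2$. For $L\ge1$ and real $|\lambda|\le L$, there are an even $M=O(L)$ and phases $\phi_k$ with*
$$\Big\|\prod_{k=1}^Me^{iy\sigma_{\phi_k}}-e^{i\lambda F(y)\sigma_x}\Big\|\le e^{-2L}\qquad\text{for }|y|\le y_0.$$

*Proof.* Put $\epsilon=e^{-4L}/24$ and $z=\sin y$. Fix $y_1\in(y_0,\pi/2)$, and let $z_0=\sin y_0$ and $z_1=\sin y_1$. The functions
$$\cos(\lambda F(\arcsin z)),\qquad \sin(\lambda F(\arcsin z))/\sqrt{1-z^2}$$
are even and odd, respectively. Both are analytic and bounded by $e^{O(L)}$ on a fixed Bernstein ellipse around $[-z_1,z_1]$. Their Chebyshev truncations $P_0,Q_0$ of degree $O(L)$ therefore give a function $v_0=P_0(z)+i\cos y\,Q_0(z)$ within $\epsilon$ of $e^{i\lambda F(y)}$ for $|y|\le y_1$. The Chebyshev growth bound gives $|v_0|\le e^{O(L)}$ for all real $y$.

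Let $w(z)$ be the probability that a binomial variable with $M_0$ trials and success probability $z^2$ is at most $M_0(z_0^2+z_1^2)/2$. This is an even polynomial with values in $[0,1]$ on $[-1,1]$. By Hoeffding's inequality, some $M_0=O(L)$ gives $w\ge1-\epsilon$ for $|z|\le z_0$ and $|wv_0|\le1$ for $z_1\le|z|\le1$.

The $\pi$-periodic function $v=wv_0/(1+\epsilon)$ then satisfies $|v|\le1$ everywhere, and $|v-e^{i\lambda F}|\le3\epsilon$ for $|y|\le y_0$. It has the form $P(\cos y)+i\sin y\,Q(\cos y)$ with $P$ even and $Q$ odd, so the quoted result applies.

The operator distance between two $SU(2)$ matrices equals the Euclidean distance between their Pauli coefficients. Hence, for $|y|\le y_0$,
$$\|Y(y)-e^{i\lambda F(y)\sigma_x}\|^2=2-2\operatorname{Re}(ve^{-i\lambda F})\le6\epsilon .$$
Commuting the $z$ rotations to the right writes $Y(y)$ as $\big(\prod_ke^{iy\sigma_{\phi_k}}\big)Y(0)$. Since $F(0)=0$, we have $\|Y(0)-1\|\le\sqrt{6\epsilon}$. The total error is at most $2\sqrt{6\epsilon}=e^{-2L}$. ∎

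We always take $y_0=\pi(\delta+4\gamma)$. From now on, $M=O(L)$ is a common bound on the number of factors for $F=y,y^3,y^5$.

#### 2. Single-qubit and two-qubit gates

Write each phase in (5) as $\Theta=\theta\,n_{j_1}\cdots n_{j_d}$, with $d\in\{2,4\}$. Both $n^2\bmod4$ and $n^4\bmod16$ equal $n\bmod2$. Thus $G=e^{i\Theta}$ is exactly the target gate $g$, expressed in the operators $\bar Z_j$.

Let $R$ be a large number, fixed below. For $s\in\{\pm1\}^d$, define $b_1,b_2$ by $b_1n_1+b_2n_2=\sum_ks_kn_{j_k}/R$, and put
$$\beta_s=\frac1{1-b_1},\qquad y_s=\pi\beta_s(u_1+b_1n_1+b_2n_2).$$
We first implement the *signal rotation* $(-1)^{n_1}e^{iy_s\sigma_\phi}$.

For single-qubit gates, $b_2=0$. By (7), the signal rotation is exactly the pulse $e^{i\pi\beta_s\sigma_\phi q_1}$.

For $\mathrm{CZ}_{\rm L}$, we follow this pulse by $e^{i\pi\beta_sb_2\sigma_\phi q_2}$ and by an approximation to $e^{-i\pi\beta_sb_2\sigma_\phi u_2}$. The latter comes from Lemma 2 with $F=y$ and $\lambda=-\beta_sb_2$, with all phases advanced by $\phi$. It consists of unit-length pulses $e^{i\pi\sigma_{\phi_k}q_2}=(-1)^{n_2}e^{i\pi u_2\sigma_{\phi_k}}$, whose signs cancel because their number is even.

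Next we use the polarisation identity
$$\sum_{s}s_1\cdots s_d\Big(x_0+\sum_{k=1}^ds_kx_k\Big)^{d+1}=2^d(d+1)!\;x_0x_1\cdots x_d.\tag{SI4}$$
It holds because only monomials odd in each of $x_1,\dots,x_d$ survive the sum. For each $s$, apply Lemma 2 to the signal rotations, with $F=y^{d+1}$ and coefficient
$$\lambda_s=\frac{\lambda\,s_1\cdots s_d}{2^d(d+1)!\,(\pi\beta_s)^{d+1}},\qquad|\lambda|\le L.$$
The signs $(-1)^{n_1}$ again cancel. Let $A(\lambda)$ be the product of these $2^d$ sequences. It is a spin-matrix-valued function of $q$, and (SI4) gives
$$\big\|A(\lambda)-\exp(i\lambda\sigma_xu_1n_{j_1}\cdots n_{j_d}/R^d)\big\|=O(Le^{-2L})\tag{SI5}$$
wherever all $|y_s|\le y_0$ and, for $\mathrm{CZ}_{\rm L}$, $\pi|u_2|\le y_0$.

One round is
$$W=e^{i\pi h\sigma_xp_1}A(\lambda)\,e^{-i\pi h\sigma_xp_1}A(-\lambda),\qquad N=\Big\lceil\frac{|\theta|R^d}{hL}\Big\rceil,\qquad\lambda=\frac{\theta R^d}{hN},\tag{SI6}$$
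and the gate is $W^N$. The sequence for $R^X_{\rm L}(-\pi/2)$ is that for $R^Z_{\rm L}(-\pi/2)$ with $(q,p)\to(p,-q)$, which only changes $\phi_{\rm m}$. Every statement about the diagonal gates applies to it with the quadratures exchanged.

#### 3. Gate characterisation

For $R\ge8$, every pulse has length at most 2. The total length of a round is therefore at most some $\Lambda_1=O(L)$ for single-qubit gates and $\Lambda_2=O(L^2)$ for $\mathrm{CZ}_{\rm L}$, independently of $R$. We take $M\le\Lambda_1\le\Lambda_2$ and define
$$r_q=2L+1+2J\Lambda_1,\qquad r_p=2L+1+2J\Lambda_2 .$$
Set $r=r_q$ for the diagonal gates and $r=r_p$ for $R^X_{\rm L}$, and choose
$$R=256\,r/\gamma.\tag{SI7}$$
The duration of a gate is $N\tau$ times the length of a round:

| Gate | $R^Z_{\rm L}$ | $R^X_{\rm L}$ | $T_{\rm L}$ | $\mathrm{CZ}_{\rm L}$ |
|---|---|---|---|---|
| Duration$/\tau$ | $O(K^3L^2)$ | $O(K^3L^4)$ | $O(K^5L^4)$ | $O(K^3L^3)$ |

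Consider a diagonal gate and $\varphi\in\mathcal Q(\delta+2\gamma,r)$. Shifting $q_1$ by $\pm h$ does not change the peak indices, and leaves $|u_j|\le\delta+3\gamma$ and $|n_j|\le2r$. Since $|b_1|+|b_2|\le4/R$,
$$|y_s|\le\pi(1+\gamma/32)(\delta+3\gamma+\gamma/32)\le y_0 .$$
So (SI5) applies to both factors $A(\pm\lambda)$ in (SI6). The conjugation replaces $u_1$ by $u_1+h\sigma_x$, and the terms containing $u_1$ cancel. Therefore
$$\|(W-e^{i\Theta/N})\varphi\|\le\epsilon_W\|\varphi\|,\qquad\epsilon_W=O(Le^{-2L}).\tag{SI8}$$
As $K\le L$, the number $N$ is polynomial in $L$, so $N\epsilon_W=O(e^{-L})$.

*Proof of Theorem 1(a).* Consider only the one or two addressed modes. The operator $e^{i\Theta/N}$ preserves $\mathcal Q(\delta,2L)$, and $G=g'$ on that subspace. Telescoping (SI8) gives
$$\|(W^N-g')\Psi_\Delta\|\le2\eta+N\epsilon_W .$$
All four gate matrices are symmetric, so $g'\Psi_\Delta=(\mathcal Jg\otimes1)\Phi^+$. The logical dimension is at most 4. Hence, for every unit logical vector $\psi$ and spin state $|\varsigma\rangle$,
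$$\big\|W^N(|\varsigma\rangle\otimes\mathcal J\psi)-|\varsigma\rangle\otimes\mathcal Jg\psi\big\|\le2(2\eta+N\epsilon_W).$$
The state $\Psi_\Delta$ is within $2\eta$ of the range of $\Pi_Z\Pi_X$, on which the reference is maximally mixed. Thus $\mathcal J^\dagger\mathcal J=1+O(\eta)$. Normalising, squaring and using (SI3) proves the claim. ∎

### C. Error Analysis

#### 1. Propagation of faults

A *fault* at time $t$ is one of $q_j$, $p_j$ or $\sigma_{\phi_{\rm s}(t)}$. The generator (2) is a sum of terms $c\,E_1\rho E_2^\dagger$, where $E_1$ and $E_2$ are products of at most four faults in total, and $\sum|c|=O(m\kappa)$.

Let $V(t)$ be the noiseless evolution from the start of the current round. The *dressed fault* associated with a fault $f$ is $V(t)^\dagger fV(t)$.

**Lemma 3.** *A product of $k\le J$ dressed faults, taken at any times in the circuit, maps Schwartz vectors in $\mathcal Q(\delta+\gamma,2L+1)$ to Schwartz vectors in $\mathcal Q(\delta+\gamma+k\xi,r_q)$. The same holds for $\mathcal P$ with $r_p$. Each dressed fault of a diagonal gate moves the $q$-support by at most $\xi$.*

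*Proof.* Consider a diagonal gate. Write $V(t)=V_1V_0$, where $V_1$ is the elapsed part of the running pulse and $V_0$ contains the completed pulses. Then $V_1^\dagger fV_1=f+c\,\sigma_{\phi_{\rm s}(t)}$ for some real $c$. In particular, the running pulse contributes no translation.

Each completed pulse is a sum of two spin projectors times opposite translations. Pulses generated by $q_j$ translate $p_j$ by $\pm\beta_s$, $\pm\beta_sb_2$ or $\pm1$. In one signal rotation, the distances of these lengths from the integers add up to $\beta_s(|b_1|+|b_2|)\le8/R$. A round has at most $32M$ signal rotations, so the total distance is at most
$$256M/R=M\gamma/r\le\xi/2 .$$

Since $+1$ and $-1$ agree modulo 2, all terms of $V_0$ translate $p_j$ by amounts within $\xi/2$ of integers of *one common parity*. They translate $q_1$ by at most $2h=\xi/2$.

The dressed fault is therefore a finite sum of terms, each a product of a spin operator, a polynomial of degree at most one in the quadratures, and a translation. The translation moves each $q_j$ by at most $\xi$. It moves each $p_j$ by an amount that is within $\xi$ of an even integer and at most $2\Lambda_2$ in size. For $R^X_{\rm L}$, the quadratures are exchanged and $\Lambda_1$ replaces $\Lambda_2$.

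Spin operators and polynomials in the quadratures do not enlarge supports in either representation. Even translations preserve the parity of a peak. Adding the shifts of $k$ faults proves the lemma. ∎

#### 2. Size of faults

Faults are unbounded operators, so we replace the input by two smooth approximations.

**Lemma 4.** *Let $\Psi$ be $\eta$-encoded. There are Schwartz vectors $\Psi^q\in\mathcal Q(\delta+\gamma,2L+1)$ and $\Psi^p\in\mathcal P(\delta+\gamma,2L+1)$, each of norm at most 1 and within $2\eta$ of $\Psi$. Any product of $k\le J$ dressed faults maps either of them to a vector of norm at most $B^k$, where $B=O(KL^2)$.*

*Proof.* For each mode and each value of $Z_j'$, take the set of $q_j$ allowed in $\mathcal Q(\delta,2L)$. Convolve the indicator of its $\gamma/2$-neighbourhood with $J$ normalised box functions of half-width $\gamma/(4J)$, and with one smooth probability density of half-width $\gamma/4$. The result $\chi_j$ takes values in $[0,1]$, equals 1 on the set and vanishes outside its $\gamma$-neighbourhood. It obeys $|\chi_j^{(k)}|\le(4J/\gamma)^k$ for $k\le J$.

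Let $\Gamma$ project onto $|p_j|\le2L$ for all $j$, and put $\Psi^q=\big(\prod_j\chi_j\big)\Gamma\Psi$. This vector is smooth and compactly supported. It is within $2\eta$ of $\Psi$, because each of the two cutoffs changes $\Psi$ by at most $\eta$.

Apply a product $w$ of $k\le J$ quadratures to $\Psi^q$, and expand by the Leibniz rule. Each $q_j$ costs a factor of at most $2L+1$. Each $p_j$ acts on a power of $q_j$, on $\chi_j$, or on $\Gamma\Psi$, at a cost of at most $J$, $4J/\gamma$ or $2L$, respectively. Hence $\|w\Psi^q\|\le B_0^k$, with $B_0=2L+1+5J/\gamma$.

Say that $\varphi$ has bound $(c,b,k)$, with $b\ge1$, if $\|w\varphi\|\le cb^{|w|}$ for all quadrature products $w$ of length $|w|\le k$. Conjugation by a pulse of length $\ell$ changes a quadrature by at most $\pm\ell\sigma_\phi$. Applying the pulse therefore gives the bound $(c,b+\ell,k)$. Applying a fault gives $(cb,b,k-1)$.

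A product of at most $J$ dressed faults contains pulses of total length at most $2J\Lambda_2$. So $B=B_0+2J\Lambda_2$ suffices. The construction of $\Psi^p$ is symmetric. ∎

#### 3. Expansion in the noise

Define an auxiliary channel $\mathcal E_t$ by running the noisy circuit, inserting a noiseless $W^\dagger$ after each completed round, and applying $V(t)^\dagger$ at the end. Its generator $\tilde{\mathcal N}_t$ is $\mathcal N_t$ with every fault dressed. We write $\mathcal E_t(\varphi)$ for $\mathcal E_t(|\varphi\rangle\langle\varphi|)$.

For $x\in\{q,p\}$, define the truncated Dyson series
$$\rho_0=|\Psi^x\rangle\langle\Psi^x|,\qquad\rho_{k+1}(t)=\int_0^t\tilde{\mathcal N}_{t'}\rho_k(t')\,dt',\qquad\varrho^x=\sum_{k=0}^K\rho_k .$$
These operators are built from Schwartz vectors, so the generator acts on them term by term. They satisfy
$$\dot\varrho^x=\tilde{\mathcal N}_t\varrho^x-\tilde{\mathcal N}_t\rho_K .$$
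Each term of the residual $\tilde{\mathcal N}_t\rho_K$ contains at most $J$ faults. The circuit lasts $t_{\rm f}=O(S\tau K^5L^4)$. Lemma 4 and $(K+1)!\ge((K+1)/e)^{K+1}$ then give
$$\int_0^{t_{\rm f}}\|\tilde{\mathcal N}_t\rho_K\|_1\,dt\le\frac{(Cm\kappa B^4t_{\rm f})^{K+1}}{(K+1)!}\le\big(C'mS\kappa\tau K^8L^{12}\big)^{K+1}=:\epsilon_K.\tag{SI9}$$
We may assume $\epsilon_K\le1$, since (3) is otherwise trivial. Duhamel's formula and trace-norm contractivity of channels give
$$\|\mathcal E_t(\Psi^x)-\varrho^x(t)\|_1\le\epsilon_K,\qquad\|\varrho^x(t)\|_1\le2.\tag{SI10}$$

By Lemma 3, $\varrho^q$ is supported on $\mathcal Q(\delta+2\gamma,r_q)$ and $\varrho^p$ on $\mathcal P(\delta+2\gamma,r_p)$. Consequently,
$$\operatorname{Tr}[(1-\Pi_Z)\mathcal E_t(\Psi^q)]\le\epsilon_K,\qquad\operatorname{Tr}[(1-\Pi_X)\mathcal E_t(\Psi^p)]\le\epsilon_K.\tag{SI11}$$

#### 4. Logical fidelity

*Proof of Theorem 1(b).* Let a diagonal gate $g$ run from $t_1$ to $t_2$, with actual noisy channel $\mathcal C$. Put $G_k=e^{ik\Theta/N}$. In round $k=0,\dots,N-1$, consider the trial solution
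$$V(t)\,G_k\,\varrho^q(t)\,G_k^\dagger V(t)^\dagger .$$

The operator $G_k$ is a spin-independent constant on each cell. By Lemma 3, the dressed faults of this gate never carry the vectors in $\varrho^q$ across a cell boundary, so they commute with $G_k$ on these vectors. The trial solution therefore obeys the actual master equation, up to a residual of trace norm $\|\tilde{\mathcal N}_t\rho_K\|_1$.

At the end of each round, the trial solution jumps because $WG_k$ is replaced by $G_{k+1}$. By (SI8) and (SI10), the jump has trace norm at most $4\epsilon_W$. Duhamel's formula gives
$$\|\mathcal C(\varrho^q(t_1))-G\varrho^q(t_2)G^\dagger\|_1\le\epsilon_K+4N\epsilon_W .$$
On the support of $\varrho^q$ we have $G=g'$. Using (SI10) at both ends,
$$\|\mathcal C\mathcal E_{t_1}(\Psi^q)-g'\mathcal E_{t_2}(\Psi^q)g'^\dagger\|_1\le3\epsilon_K+4N\epsilon_W\le\epsilon_{\rm g},\tag{SI12}$$
where $\epsilon_{\rm g}=3\epsilon_K+O(e^{-L})$ is a common bound for all four gates. For $R^X_{\rm L}$, the same estimate holds with $\Psi^p$.

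To combine gates we use the Bures distance $d_{\rm B}$, the least norm distance between purifications of two positive operators. It is a metric, contracts under channels, and satisfies $d_{\rm B}(\rho,\rho')^2\le\|\rho-\rho'\|_1$. For a projector $O$, the function $\sqrt{\operatorname{Tr}O\rho}$ is 1-Lipschitz in $d_{\rm B}$.

Replacing $\Psi^q$ or $\Psi^p$ by $\Psi$ in (SI12) gives, for every gate,
$$d_{\rm B}\big(\mathcal C\mathcal E_{t_1}(\Psi),\ g'\mathcal E_{t_2}(\Psi)g'^\dagger\big)\le4\eta+\sqrt{\epsilon_{\rm g}}.$$
Reference unitaries commute with all the channels, and $g_1'\cdots g_S'=U'^{\mathsf T}$ for $U=g_S\cdots g_1$. By induction, the actual output is within Bures distance $S(4\eta+\sqrt{\epsilon_{\rm g}})$ of $U'^{\mathsf T}\mathcal E_{t_{\rm f}}(\Psi)(U'^{\mathsf T})^\dagger$.

By (SI11), the state $\mathcal E_{t_{\rm f}}(\Psi)$ fails each of the commuting tests $\Pi_Z$ and $\Pi_X$ with probability at most $(2\eta+\sqrt{\epsilon_K})^2$. Equation (SI1) now gives
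$$\sqrt{1-\mathcal F}\le S(4\eta+\sqrt{\epsilon_{\rm g}})+\sqrt2\,(2\eta+\sqrt{\epsilon_K}).\tag{SI13}$$
Substituting (SI3) and (SI9) proves (3). ∎

Equation (SI13) holds for every $\eta$-encoded input. It therefore also proves the tolerance to shifts of size $\frac14$ stated after Theorem 2.

### D. Minimum Gate Duration

The proof extrapolates the response of the gate from small shifts to a shift by one lattice spacing, which acts as a logical Pauli operator.

*Proof of Theorem 2.* If conjugation by every $X_j$ and $Z_j$ preserved $U$ up to a phase, $U$ would be a Pauli operator. Exchanging quadratures if necessary, we may thus assume that $X_jUX_j$ is not proportional to $U$. Then
$$s^2:=1-4^{-m}\,|\operatorname{Tr}(U^\dagger X_jUX_j)|^2>0 .$$

Let $\mathcal U$ be the physical evolution, with ancilla operations dilated to unitaries. Put $D(e)=e^{-i\pi ep_j}$ and $\mathcal U_e=D(e)^\dagger\mathcal UD(e)$. The conjugation replaces $q_j$ by $q_j+e$ in (1), which adds a bounded term linear in $e$. By the Dyson expansion, $\mathcal U_e$ is a power series in $e$ whose $k$th coefficient has norm at most $a^k/k!$, where $a=\pi t_{\rm g}/\tau$.

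*Small shifts.* Let $O=1-\Pi_U$. Let $\Gamma_-$ and $\Gamma_+$ project onto $u_j<0$ and $u_j\ge0$. Both commute with $\bar X_j$ and with functions of $q_j$. Conjugation by $D(e)$ fixes $\bar X_j$ and turns $\bar Z_j$ into $(-1)^{\lfloor q_j+e\rceil}$. The latter equals $\bar Z_j$ on the range of $\Gamma_-$ for $e\in[0,e_0]$, and on the range of $\Gamma_+$ for $e\in[-e_0,0]$. On the respective intervals, the vectors $v_\pm(e)=O\Gamma_\pm\mathcal U_e\Psi_\Delta$ therefore satisfy
$$\|v_\pm(e)\|\le\|O\,\mathcal UD(e)\Psi_\Delta\|\le\sqrt\varepsilon .$$

*Extrapolation.* Truncate the Taylor series of $v_\pm$ before order $n$. For $|e|\le1$, the remainder has norm at most $|e|^n10^{-n}\exp(10a)$. By the Chebyshev growth bound, a polynomial of degree at most $n$ that is bounded by 1 on either interval is bounded by $(5/e_0)^n$ at $e=1$. Hence
$$\|O\,\mathcal U_1\Psi_\Delta\|\le\|v_+(1)\|+\|v_-(1)\|\le2(5/e_0)^n\sqrt\varepsilon+4\cdot2^{-n}\exp(10a).\tag{SI14}$$

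*Unit shift.* On $\mathcal P(\delta_0,L+1)$, the operators $D(1)$ and $X_j'$ differ by at most $\pi\delta_0$. Taking $\delta_0=s/16$ in Lemma 1 shows that $\|(D(1)-X_j')\Psi_\Delta\|\le s/2$ for all sufficiently small $\Delta$. Thus $\mathcal U_1\Psi_\Delta$ is within $s/2$ of $D(1)^\dagger X_j'\,\mathcal U\Psi_\Delta$.

The vector $\mathcal U\Psi_\Delta$ is within $\sqrt\varepsilon$ of the range of $\Pi_U$. The unitary $D(1)^\dagger X_j'$ maps that range onto the range of $\Pi_{X_jUX_j}$, where $\|O\varphi\|=s\|\varphi\|$. Therefore
$$\|O\,\mathcal U_1\Psi_\Delta\|\ge s/2-2\sqrt\varepsilon.\tag{SI15}$$

Choose $n=\lceil15a+\log_2(16/s)\rceil$, so that the last term of (SI14) is at most $s/4$. Comparing (SI14) with (SI15) gives $\sqrt\varepsilon\ge(s/16)(e_0/5)^n$. Taking logarithms proves (8). ∎
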